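# UNIFORM LIMIT THEOREMS FOR ARBITRARILY DEPENDENT RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

Let $(X_n)_{n\ge1}$ be any adapted sequence, $\mu_n$ its empirical measure and $b_n$ the average of its first $n$ predictive measures. To the $k$th observation we attach an effective sample size, which depends on the predictive measures only and equals $k$ for i.i.d. data. Over any bounded class of functions, the uniform distance between $\mu_n$ and $b_n$ is shown to be at most a constant times the average of the i.i.d. rates of the class at these sample sizes, plus a real martingale term of order $n^{-1/2}$. No mixing, bracketing or sequential entropy is involved. For conditionally identically distributed sequences, $n$ observations are worth $n/(1+I_n)$ independent ones, where $I_n$ is the mutual information between $X_{n+1}$ and the past. If $I_n$ is bounded, $\sqrt n(\mu_n-b_n)$ converges stably under uniform distance for every universal Donsker class. No weaker moment condition suffices, even for half-lines. Uniform limit theorems for martingale posteriors follow. For stationary ergodic sequences and VC classes, finite information is not enough, and the optimal tail condition is determined.

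**1. Introduction and motivations.** Let $(X_n)_{n\ge1}$ be random variables on $(\Omega,\mathcal A,P)$, with values in a Polish space $(S,\mathcal B)$ and adapted to a filtration $\mathcal G=(\mathcal G_n)_{n\ge0}$. Put

$$a_n=P(X_{n+1}\in\cdot\mid\mathcal G_n),\qquad b_n=\frac1n\sum_{k=0}^{n-1}a_k,\qquad \mu_n=\frac1n\sum_{k=1}^n\delta_{X_k},$$

$$B_n=\sqrt n(\mu_n-b_n),\qquad C_n=\sqrt n(\mu_n-a_n).$$

These processes are indexed by a class $\mathcal D$ of measurable functions $f:S\to[-1,1]$, and $\|\sigma\|=\sup_{f\in\mathcal D}|\sigma(f)|$ for a signed measure $\sigma$. For a single $f$, the martingale property makes $\mu_n(f)-b_n(f)$ of order $n^{-1/2}$, whatever the dependence. This paper is about what remains true uniformly over $\mathcal D$.

For i.i.d. data the answer is classical. Let $(\epsilon_i)$ be independent random signs and

$$(1)\qquad \rho(m)=\sup_{x_1,\dots,x_m\in S}E\Big\|\frac1m\sum_{i=1}^m\epsilon_i\delta_{x_i}\Big\|,\qquad \rho^*=\sup_m\sqrt m\,\rho(m),$$

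with $\rho(s)=\rho(\lfloor s\rfloor\vee1)$ for real $s\ge0$. Up to constants and a term of order $n^{-1/2}$, $\rho(n)$ is the largest value of $E\|\mu_n-b_n\|$ over i.i.d. sequences. If $\mathcal D$ is *universal Donsker*, that is, Donsker for every law, then $\rho^*<\infty$. For a class of sets of Vapnik–Chervonenkis (VC) dimension $d$, one has $\rho^*\le c\sqrt d$. Here and below, $c$ is a universal constant which may change from line to line.

Berti, Pratelli and Rigo (2004), henceforth BPR, met the dependent case when studying *conditionally identically distributed* (c.i.d.) sequences. These are the sequences for which $(a_n(f))_n$ is a $\mathcal G$-martingale for each bounded measurable $f$. With $\mathcal D$ the class of half-lines, BPR identified the limits of $B_n$ and $C_n$. They had to assume asymptotic tightness, however [their condition (17)], and verified it for exchangeable sequences only. The first two examples below show why one wants more. The third shows that some condition is needed.

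EXAMPLE 1.1 (Posterior sampling). Let $Y$ be an $S$-valued random variable, and draw $X_{n+1}$ from the conditional law of $Y$ given $\mathcal G_n$. Then $(X_n)_n$ is c.i.d. This is how actions are chosen in Thompson sampling; see Russo and Van Roy (2016).

EXAMPLE 1.2 (Recursive predictions). Suppose

$$a_k=(1-\gamma_k)a_{k-1}+\gamma_k\nu_k,$$

where $\gamma_k\in(0,1]$ and $\nu_k$ is a $\mathcal G_k$-measurable random probability with conditional mean $a_{k-1}$. Again $(X_n)_n$ is c.i.d. Newton's algorithm [Fortini and Petrone (2020)] and the copula rule of Hahn, Martin and Walker (2018) have this form. The conditional law of $\lim_k a_k$ given $\mathcal G_n$ is the martingale posterior of Fong, Holmes and Walker (2023).

EXAMPLE 1.3 (Moving intervals). Take disjoint intervals $J_j=[s_j,s_j+p_j)\subset[0,1)$ and numbers $D_j\in\{1,2,\dots,\infty\}$. At time $n$, each $J_j$ contains a subinterval $J_{j,n}$, with $J_{j,0}=J_j$. Let $u_{j,n}$ be the uniform law on $J_{j,n}$. Let $a_n$ equal $p_ju_{j,n}$ on $J_j$, and Lebesgue measure on the rest of $[0,1)$.

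Suppose $X_{n+1}$ falls in $J_{j,n}$ and this interval has moved fewer than $D_j$ times. Then cut it into thirds, and let $J_{j,n+1}$ be the third which follows, in cyclic order, the one containing $X_{n+1}$. In all other cases $J_{j,n+1}=J_{j,n}$. The three thirds are equally likely, so $(X_n)_n$ is c.i.d. for its natural filtration, with uniform marginals. Yet, if $J_1=[0,1)$ and $D_1=\infty$, then $E\|\mu_n-b_n\|\ge1/6$ for half-lines and all $n$; see (16) below. This is a martingale version of the binary search in Littlestone (1988).

Our main result is that the i.i.d. rates extend to every adapted sequence, once the sample size is counted properly. Define

$$(2)\qquad \kappa_k=\int\frac{da_{k-1}}{d(a_0+\dots+a_{k-1})}\,da_{k-1}\in(0,1].$$

Then $\kappa_k=1/k$ for i.i.d. data, while $\kappa_k=1$ if $a_{k-1}$ is singular with respect to all its predecessors. We regard $1/\kappa_k$ as the *effective sample size* at time $k$. For every adapted sequence and every $\mathcal D$, we prove that

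$$(3)\qquad \|\mu_n-b_n\|\le\frac{60}{n}\sum_{k=1}^n\rho(1/\kappa_k)+\frac{M_n}{n}\qquad\text{a.s. for all }n,$$

where $(M_n)_n$ is a real martingale with mean 0 and increments bounded by 2. In particular,

$$(4)\qquad E\|B_n\|\le c\,\rho^*\,\frac{E[L_n]}{\sqrt n},$$

where $L_n$ is the length, in Hellinger distance, of the path $0,\ a_0,\ a_0+a_1,\ \dots,\ a_0+\dots+a_{n-1}$. One always has $\sqrt n\le L_n\le n$, and $L_n=\sqrt n$ for i.i.d. data.

By Kallenberg (1988), a sequence is exchangeable exactly when it is both c.i.d. and stationary. For each of these two properties separately, we find the optimal moment condition for a uniform CLT. If $a_n$ has a density $\ell_n$ with respect to a fixed probability $\lambda$, let

$$\iota_k=\log\ell_{k-1}(X_k).$$

Let $I_n$ be the mutual information between $X_{n+1}$ and $\mathcal G_n$. Thus $I_n=E[\iota_{n+1}]$ when $\lambda$ is the law of $X_{n+1}$, and $I_n=\infty$ if no such density exists. In Example 1.1, $I_n$ is the information collected about $Y$.

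(i) If $(X_n)_n$ is c.i.d., then for every class $\mathcal D$,

$$(5)\qquad E\|\mu_n-b_n\|\le c\,\rho\Big(\frac{n}{1+I_n}\Big).$$

If $\sup_nI_n<\infty$, then $B_n$ converges stably under uniform distance for every universal Donsker class. In Example 1.2 with $\gamma_k=O(1/k)$, $C_n$ is then asymptotically tight as well. Neither (5) nor the moment condition can be improved.

(ii) If $(X_n)_n$ is stationary and ergodic, then $B_n$ converges in distribution for every VC class provided

$$(6)\qquad \int_1^\infty\sqrt{P(\iota_1>u)/u}\;du<\infty.$$

No weaker bound on the tail of $\iota_1$ suffices, even for half-lines. In particular, finite information does not.

These conditions are optimal among conditions on the size of $\iota_k$. They are not necessary for each individual sequence. For instance, a Dirichlet sequence with a nonatomic base measure is exchangeable and has $I_n=\infty$ for $n\ge1$.

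We now turn to earlier work. The processes $B_n$ and $C_n$ were studied further by Berti, Crimaldi, Pratelli and Rigo (2009) and by Berti, Pratelli and Rigo (2012). General uniform CLTs for martingales [Levental (1989), Nishiyama (2000)] use entropy conditions, of bracketing type or tied to conditional variances, which the VC property does not provide. With no restriction on the dependence, the rates are governed by sequential complexities and the Littlestone dimension, and these are already trivial or infinite for half-lines [Rakhlin, Sridharan and Tewari (2015), Alon et al. (2021)].

The closest results come from smoothed online learning. Haghtalab, Roughgarden and Shetty (2024) and Block, Dagan, Golowich and Rakhlin (2022) assume bounded densities $\ell_n$. Block and Polyanskiy (2023) assume bounded divergences, and Blanchard, Shetty and Rakhlin (2026) characterize the families of laws under which VC classes can be learned. Those bounds rest on a fixed dominating measure and lose factors growing with $n$, so they give no CLT. Inequality (3) needs no dominating measure and loses only a constant.

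Three ideas used below have precedents. Perturbing a supremum by fictitious observations is the random playout method of Rakhlin, Shamir and Sridharan (2012). It was used with Poisson samples by Haghtalab, Han, Shetty and Yang (2022); see also Voitovych, Block, Rakhlin and Shetty (2026) for learning without knowledge of the dominating measure. Sums like $\sum_k\kappa_k$ appear in Xie et al. (2023) and Block, Rakhlin and Shetty (2024). Finally, (6) is the $L_{2,1}$ condition of the multiplier CLT [Ledoux and Talagrand (1986)], here imposed on $\sqrt{\iota_1^+}$.

Section 2 proves (3), (4) and a tightness criterion. Section 3 deals with c.i.d. sequences and Section 4 with stationary ones.

**2. Preliminary results and the maximal inequality.** To avoid measurability problems, we assume that $\mathcal D$ has a countable subclass such that every $f\in\mathcal D$ is the pointwise limit of a sequence from it. We write $h\sigma$ for the measure with density $h$ with respect to $\sigma$, and VW for van der Vaart and Wellner (1996).

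Averaging over the omission of one point shows that $\rho$ is nonincreasing. By Jensen's inequality, $m\rho(m)$ is nondecreasing. Hence, for integers $r\ge0$, $m\ge1$ and for $0<\kappa\le1$,

$$(7)\qquad r\rho(r)\le(r+m)\rho(m),\qquad \rho(1/\kappa)\le(1+2m\kappa)\rho(m),\qquad \rho(1/\kappa)\le\rho^*\sqrt{2\kappa}.$$

The first lemma is essentially known [see Dudley (1987)], and its proof is short.

LEMMA 2.1. *If $\mathcal D$ is universal Donsker, then $\rho^*<\infty$.*

PROOF. For a probability $Q$, let $Z_Q$ be the centered Gaussian process on $\mathcal D$ with covariance $Q(fg)$. Rademacher averages are at most $\sqrt{\pi/2}$ times Gaussian ones. So, if $\rho^*=\infty$, there are finitely supported $Q_j$ with $E\|Z_{Q_j}\|>2^j$. For $Q=\sum_{j\ge1}2^{-j}Q_j$, the process $Z_Q$ is distributed as $2^{-j/2}Z_{Q_j}$ plus an independent centered process. Thus $E\|Z_Q\|=\infty$. But $Z_Q(f)$ is the $Q$-Brownian bridge plus $Q(f)$ times a standard normal variable, and a tight Gaussian process has an integrable supremum. Hence $\mathcal D$ is not $Q$-Donsker. $\square$

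For a finite measure $\Gamma$, let $\Pi_\Gamma$ be a Poisson process with intensity $\Gamma$, and let $N_\Gamma=\Pi_\Gamma-\Gamma$. Subtracting an independent copy gives, for bounded measurable $h$,

$$(8)\qquad E\|hN_\Gamma\|\le E\Big\|\sum_i\epsilon_ih(Z_i)\delta_{Z_i}\Big\|,\qquad\text{where the }Z_i\text{ are the points of }\Pi_{2\Gamma}.$$

LEMMA 2.2. *For bounded measurable $h\ge0$ and every integer $m\ge1$,*

$$E\|hN_\Gamma\|\le\rho(m)\big(1+2\Gamma(h)+8m\Gamma(h^2)\big).$$

PROOF. Condition on the points in (8) and put $h_i=h(Z_i)$. We split the weights into equal pieces, a device familiar from the theory of type 2 spaces. Let the $r_i$ be independent, with $r_i$ Bernoulli of mean $mh_i$ if $mh_i\le1$, and $r_i=\lceil3m^2h_i^2\rceil$ otherwise. Then $E[r_i]\le mh_i+4m^2h_i^2$. Using fresh signs, put $Y_i=m^{-1}\sum_{l\le r_i}\epsilon_{il}$.

A sum of $r$ signs has mean modulus at least $\sqrt{r/3}$. So the $Y_i$ are independent and symmetric, with $E|Y_i|\ge h_i$. Let $r=\sum_ir_i$. By the contraction principle, Jensen's inequality and (7),

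$$E\Big\|\sum_i\epsilon_ih_i\delta_{Z_i}\Big\|\le E\Big\|\sum_iY_i\delta_{Z_i}\Big\|\le\frac{E[r\rho(r)]}{m}\le\rho(m)\Big(1+\sum_ih_i+4m\sum_ih_i^2\Big).$$

Now integrate over the points. $\square$

Our main tool is the function

$$U(\sigma,\Gamma)=E\|\sigma+c_0N_\Gamma\|,\qquad c_0=\frac{e}{e-1}.$$

It is convex in $\sigma$, and $|U(\sigma,\Gamma)-U(\sigma',\Gamma)|\le\|\sigma-\sigma'\|$. By Jensen's inequality it is nondecreasing in $\Gamma$, so $U(\sigma,\Gamma)\ge\|\sigma\|$. The next lemma says that one observation can be absorbed into the Poisson noise, and that added noise costs little where there is already much of it.

LEMMA 2.3. *Let $a$ be a probability, $\Theta\in\mathcal B$, $\Delta$ a finite measure and $h=d\Delta/d(\Gamma+\Delta)$. Then*

$$(9)\qquad \int U\big(\sigma+\mathbf 1_\Theta(\delta_x-a),\Gamma\big)\,a(dx)\le U(\sigma,\Gamma+\mathbf 1_\Theta a),$$

$$(10)\qquad U(\sigma,\Gamma+\Delta)\le U(\sigma,\Gamma)+c_0E\|hN_{\Gamma+\Delta}\|.$$

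PROOF. Write $\Pi_a=\sum_{i\le Y}\delta_{Z_i}$, where $Y$ is Poisson with mean 1, the $Z_i$ have law $a$, and $Y,Z_1,Z_2,\dots,N_\Gamma$ are independent. Since $P(Y\ge1)=1-e^{-1}$ and $E[(Y-1)^+]=e^{-1}$,

$$c_0E[N_a\mid Z_1]=\delta_{Z_1}-a.$$

Multiply by $\mathbf 1_\Theta$ and apply Jensen's inequality. As $N_\Gamma+\mathbf 1_\Theta N_a$ is distributed as $N_{\Gamma+\mathbf 1_\Theta a}$, this gives (9).

For (10), let $N=N_\Gamma+N_\Delta$ with independent summands. Given $\Pi_\Gamma+\Pi_\Delta$, a point at $x$ comes from $\Pi_\Gamma$ with probability $1-h(x)$. Hence $E[N_\Gamma\mid N]=(1-h)N$, and

$$E\|\sigma+c_0N\|\le E\|\sigma+c_0(1-h)N\|+c_0E\|hN\|\le U(\sigma,\Gamma)+c_0E\|hN\|.\qquad\square$$

It is useful to prove (3) in a more general form. Call a sequence $(\nu_k)_{k\ge1}$ of random probabilities *admissible* if it is adapted and $E[\nu_k\mid\mathcal G_{k-1}]=a_{k-1}$. Fix a nonrandom finite measure $A_0$ and put

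$$T_n=\sum_{k=1}^n(\nu_k-a_{k-1}),\qquad A_k=A_0+a_0+\dots+a_{k-1},\qquad \kappa_k=\int\frac{da_{k-1}}{dA_k}\,da_{k-1}.$$

For $\nu_k=\delta_{X_k}$ one has $T_n=\sqrt nB_n$, and for $A_0=0$ one recovers (2).

THEOREM 2.4 (Maximal inequality). *For every admissible sequence and every $A_0$, there is a real martingale $(M_n)_n$, with $M_0=0$ and increments bounded by 2, such that*

$$(11)\qquad \|T_n\|\le c_0E\|N_{A_0}\|+60\sum_{k=1}^n\rho(1/\kappa_k)+M_n\qquad\text{a.s. for all }n.$$

*Moreover, $P(\max_{k\le n}M_k>u)\le\exp(-u^2/2n)$ for all $u>0$.*

PROOF. Let $V_k=U(T_k,A_k)$, so that $\|T_k\|\le V_k$ and $V_0=c_0E\|N_{A_0}\|$. Note that $A_k$ is $\mathcal G_{k-1}$-measurable. Convexity of $U$, admissibility and (9) give

$$E[V_k\mid\mathcal G_{k-1}]\le\int U(T_{k-1}+\delta_x-a_{k-1},A_k)\,a_{k-1}(dx)\le U(T_{k-1},A_{k-1}+2a_{k-1}).$$

Apply (10) with $\Gamma=A_{k-1}$ and $\Delta=2a_{k-1}$. Since $\Gamma+\Delta\ge A_k$, one has $h\le2\,da_{k-1}/dA_k$ a.e. with respect to $a_{k-1}$. Therefore

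$$(\Gamma+\Delta)(h)=2,\qquad (\Gamma+\Delta)(h^2)=2a_{k-1}(h)\le4\kappa_k.$$

By Lemma 2.2 with $m=\lfloor1/\kappa_k\rfloor$,

$$E[V_k\mid\mathcal G_{k-1}]\le V_{k-1}+37c_0\,\rho(1/\kappa_k)\le V_{k-1}+60\,\rho(1/\kappa_k).$$

Summing over $k$ proves (11), with $M_n=\sum_{k\le n}(V_k-E[V_k\mid\mathcal G_{k-1}])$. Any two probabilities are within distance 2 of each other. So, given $\mathcal G_{k-1}$, the variable $V_k$ ranges in an interval of length 2. The Azuma–Hoeffding inequality gives the tail bound. $\square$

REMARK 2.5. Take $A_0=0$, so that (11) becomes (3). With $r=da_{k-1}/dA_k$, the squared Hellinger distance between $A_{k-1}$ and $A_k$ is $\int(1-\sqrt{1-r})^2dA_k$. Since $r/2\le1-\sqrt{1-r}\le r$ and $\int r^2dA_k=\kappa_k$,

$$L_n\le\sum_{k\le n}\sqrt{\kappa_k}\le2L_n.$$

Together with (7), this proves (4). Next, suppose only that $\rho(m)\to0$. Since $M_n/n\to0$ a.s., (3) and (7) show that $\|\mu_n-b_n\|\to0$ a.s. on the event $\{n^{-1}\sum_{k\le n}\kappa_k\to0\}$.

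We turn to convergence in distribution. Given a probability $\lambda$ and $\eta>0$, let

$$\mathcal D_\eta=\{f-g:f,g\in\mathcal D,\ \lambda((f-g)^2)<\eta^2\},$$

and let $\|\cdot\|_\eta$ be the supremum norm over $\mathcal D_\eta$. A sequence of processes $(Z_n)_n$ is *$\lambda$-equicontinuous* if $\lim_{\eta\to0}\limsup_nE\|Z_n\|_\eta=0$. For half-lines, this implies condition (17) of BPR.

If $\mathcal D$ is $\lambda$-Donsker, it is totally bounded in $L^2(\lambda)$. Then $\lambda$-equicontinuity and finite-dimensional convergence imply convergence in distribution in $l^\infty(\mathcal D)$ to a tight limit [VW, Theorems 1.5.4 and 1.5.7]. The same holds under $P(\cdot\mid H)$ for each event $H$ with $P(H)>0$, so stable finite-dimensional convergence yields stable convergence in $l^\infty(\mathcal D)$.

Finite-dimensional limits will come from the martingale CLT [Hall and Heyde (1980), Corollary 3.1]. It states that, if $(Y_k)_k$ are uniformly bounded martingale differences and $n^{-1}\sum_{k\le n}E[Y_k^2\mid\mathcal G_{k-1}]\to v$ in probability, then $n^{-1/2}\sum_{k\le n}Y_k$ converges stably to $\mathcal N(0,v)$.

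Write $\kappa_k(s)$ for $\kappa_k$ computed with $A_0=s\lambda$. Let $\zeta_n(\eta)$ be the supremum of $n^{-1/2}E\|T_n\|_\eta$ over all admissible sequences.

THEOREM 2.6. *Suppose $\mathcal D$ is universal Donsker and*

$$(12)\qquad \lim_{t\to\infty}\limsup_n\frac1{\sqrt n}\sum_{k=1}^nE\sqrt{\kappa_k(tn)}=0.$$

*Then $\lim_{\eta\to0}\limsup_n\zeta_n(\eta)=0$. In particular, $(B_n)_n$ is $\lambda$-equicontinuous.*

PROOF. By Lemma 2.1, $\rho^*<\infty$. We first check that

$$(13)\qquad \lim_{\eta\to0}\limsup_{s\to\infty}s^{-1/2}E\|N_{s\lambda}\|_\eta=0.$$

Write $N_{s\lambda}=\sum_{i\le Y}(\delta_{Z_i}-\lambda)+(Y-s)\lambda$, with $Y$ Poisson of mean $s$ and the $Z_i$ i.i.d. with law $\lambda$. The last term contributes at most $\eta\sqrt s$. The numbers $m^{-1/2}E\|\sum_{i\le m}(\delta_{Z_i}-\lambda)\|_\eta$ are at most $4\rho^*$, and tend to 0 as $m\to\infty$ and then $\eta\to0$ [VW, Corollary 2.3.12]. Conditioning on $Y$ gives (13).

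Now apply Theorem 2.4 to the class $\frac12\mathcal D_\eta$, whose rate (1) is at most $\rho$. By (7),

$$\zeta_n(\eta)\le\frac{c_0}{\sqrt n}E\|N_{tn\lambda}\|_\eta+\frac{c\rho^*}{\sqrt n}\sum_{k=1}^nE\sqrt{\kappa_k(tn)}.$$

Let $n\to\infty$, then $\eta\to0$, and finally $t\to\infty$. $\square$

**3. Uniform CLTs for c.i.d. sequences.** In this section $(X_n)_n$ is c.i.d., $\lambda$ is the common law of the $X_n$, and $\alpha$ is the directing measure, that is, the a.s. weak limit of $a_n$. With $\mathrm{KL}$ denoting relative entropy, $I_n=E[\mathrm{KL}(a_n\|\lambda)]$. By Jensen's inequality and lower semicontinuity, $I_n$ increases to $E[\mathrm{KL}(\alpha\|\lambda)]$. So boundedness of $I_n$ is a condition on the law of $\alpha$ alone.

THEOREM 3.1. *Let $(X_n)_n$ be c.i.d.*

(a) *Inequality* (5) *holds for every $\mathcal D$ and $n$. In particular, $E\|B_n\|\le c\rho^*\sqrt{1+I_n}$.*

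(b) *Suppose $\sup_nI_n<\infty$ and $\mathcal D$ is universal Donsker. Then* (12) *holds, and $B_n$ converges stably in $l^\infty(\mathcal D)$ to a tight process which, given $\alpha$, is centered Gaussian with covariance $\alpha(fg)-\alpha(f)\alpha(g)$.*

PROOF. We may assume $I_n<\infty$, so that $a_n\ll\lambda$ a.s. Since $E[a_n\mid\mathcal G_k]=a_k$, the measures $a_0,\dots,a_n$ have densities $\ell_k(\omega,x)$ which form a martingale under $P\otimes\lambda$ for the filtration $(\mathcal G_k\otimes\mathcal B)$. Write $\bar E$ for expectation under $P\otimes\lambda$, and let $\bar\ell=n^{-1}\sum_{k<n}\ell_k$. For $t\ge1$,

$$\sum_{k=1}^nE[\kappa_k(tn)]=\sum_{k=1}^n\bar E\Big[\frac{\ell_{k-1}^2}{tn+\ell_0+\dots+\ell_{k-1}}\Big]=\bar E\Big[\ell_n\sum_{k=1}^n\frac{\ell_{k-1}}{tn+\ell_0+\dots+\ell_{k-1}}\Big]\le\bar E\big[\ell_n\log(1+\bar\ell/t)\big].$$

The second equality is the martingale property. The inequality follows from $x/(y+x)\le\log(1+x/y)$, because the logarithms telescope.

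The function $\psi_t(x)=x\log(1+x/t)$ is convex, and $x\log(1+y/t)\le\psi_t(x)+\psi_t(y)$. By Jensen's inequality, $\bar E[\psi_t(\bar\ell)]\le\bar E[\psi_t(\ell_n)]$. Hence

$$(14)\qquad \sum_{k=1}^nE[\kappa_k(tn)]\le2\bar E[\psi_t(\ell_n)].$$

(a) Since $\psi_1(x)\le1+x\log x$, the right-hand side of (14) is at most $2(1+I_n)$ for $t=1$. Let $m=\lfloor n/(1+I_n)\rfloor$. If $m=0$, then (5) follows from $\|\mu_n-b_n\|\le2\rho(1)$. Otherwise, (7) and (8) give

$$E\|N_{n\lambda}\|\le(2n+m)\rho(m)\le3n\rho(m),\qquad \sum_{k=1}^nE\big[\rho(1/\kappa_k(n))\big]\le\big(n+4m(1+I_n)\big)\rho(m)\le5n\rho(m).$$

Now take expectations in (11), with $A_0=n\lambda$.

(b) The martingale $(\ell_n)_n$ is bounded in $L\log L$. So it converges a.e. and in $L^1$ to some $\ell$ with $\bar E[\psi_1(\ell)]<\infty$. By Scheffé's lemma, $a_n\to\ell\lambda=\alpha$ in total variation a.s. Moreover $\bar E[\psi_t(\ell_n)]\le\bar E[\psi_t(\ell)]$, which tends to 0 as $t\to\infty$ by dominated convergence. Thus (14) and the Cauchy–Schwarz inequality yield (12).

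For bounded $f$, the conditional variances $a_k(f^2)-a_k(f)^2$ converge a.s. to $\alpha(f^2)-\alpha(f)^2$. The martingale CLT, the Cramér–Wold device and Theorem 2.6 complete the proof. $\square$

I.i.d. sequences have $I_n=0$. So a class satisfies the conclusion of (b) for all c.i.d. sequences with bounded information if and only if it is Donsker for all i.i.d. sequences. Part (a) also covers large classes. For the Lipschitz ball on $[0,1]^k$, $k\ge3$, it shows that the mean Wasserstein distance between $\mu_n$ and $b_n$ is $O(((1+I_n)/n)^{1/k})$.

The other two processes considered by BPR depend on how fast the predictions are updated. For the rules of Example 1.2, they need no new argument.

THEOREM 3.2. *In addition to the assumptions of Theorem* 3.1(b), *suppose $a_k\ge(1-\gamma_k)a_{k-1}$ a.s., for constants $\gamma_k\in(0,1]$ with $\beta=\sup_kk\gamma_k<\infty$. Then*

$$C_n,\qquad \sqrt n(\alpha-a_n)\qquad\text{and}\qquad W_n=\sqrt n(\mu_n-\alpha)$$

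*are $\lambda$-equicontinuous. Hence each of them converges stably in $l^\infty(\mathcal D)$ as soon as its finite-dimensional distributions do.*

PROOF. The measures $\nu_k=(a_k-(1-\gamma_k)a_{k-1})/\gamma_k$ are admissible. So are $w_k\nu_k+(1-w_k)a_{k-1}$, for any constants $w_k\in[0,1]$. Therefore

$$E\Big\|\sum_{k\le n}w_k(\nu_k-a_{k-1})\Big\|_\eta\le\sqrt n\,\zeta_n(\eta).$$

Since $B_n-C_n=n^{-1/2}\sum_{k\le n}k\gamma_k(\nu_k-a_{k-1})$, one obtains $E\|B_n-C_n\|_\eta\le\beta\zeta_n(\eta)$. In the same way, $E\|a_{2m}-a_m\|_\eta\le\beta\sqrt{2/m}\,\zeta_{2m}(\eta)$. Summing over $m=n,2n,4n,\dots$ gives

$$\sqrt n\,E\|\alpha-a_n\|_\eta\le5\beta\sup_{m\ge n}\zeta_m(\eta).$$

It remains to apply Theorem 2.6 and to note that $W_n=C_n-\sqrt n(\alpha-a_n)$. $\square$

EXAMPLE 3.3 (Example 1.2 continued). In Newton's algorithm, $a_n=\int P_\theta\,Q_n(d\theta)$, where $(Q_n)_n$ is a martingale of mixing laws and $Q_n\ge(1-\gamma_n)Q_{n-1}$. By convexity, $I_n\le\int\mathrm{KL}(P_\theta\|\lambda)\,Q_0(d\theta)$. This is finite, for instance, for normal location mixtures when $Q_0$ has finite variance.

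For the copula rule, let $S=\mathbb R$, let $a_0=\lambda$ be nonatomic and let $F_k$ be the distribution function of $a_k$. The update is

$$\nu_k(dy)=\chi\big(F_{k-1}(X_k),F_{k-1}(y)\big)\,a_{k-1}(dy),$$

where $\chi$ is a copula density. Suppose $\chi$ is square integrable, as is every nondegenerate Gaussian copula, and $k\gamma_k\to\gamma<\infty$. The variable $Y_k=F_{k-1}(X_k)$ is uniform and independent of $\mathcal G_{k-1}$. Since $x\log x\le x^2-x$,

$$I_k-I_{k-1}=E[\mathrm{KL}(a_k\|a_{k-1})]\le\gamma_k^2\iint(\chi-1)^2.$$

So $I_n$ is bounded, and Theorems 3.1 and 3.2 apply to every universal Donsker class.

To find the limit of $C_n$, let $\mathcal Kg(u)=\int_0^1\chi(u,v)g(v)\,dv$ and let $F$ be the distribution function of $\alpha$. For bounded $f$,

$$\sqrt n\,C_n(f)=\sum_{k=1}^n\Big(g_k(Y_k)-\int_0^1g_k\Big),\qquad g_k=(\mathrm{Id}-k\gamma_k\mathcal K)(f\circ F_{k-1}^{-1}).$$

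Almost surely, $f\circ F_k^{-1}\to f\circ F^{-1}$ in $L^2(0,1)$. This is clear for continuous $f$, and extends to measurable $f$ because $a_k\to\alpha$ in total variation. By the martingale CLT and Theorem 3.2, $C_n$ converges stably in $l^\infty(\mathcal D)$ to

$$f\mapsto\int_0^1(\mathrm{Id}-\gamma\mathcal K)(f\circ F^{-1})\,d\mathbb G^0,$$

where $\mathbb G^0$ is a standard Brownian bridge independent of $\alpha$.

We now show that both parts of Theorem 3.1 are sharp.

THEOREM 3.4. (a) *For all $n,d\ge1$ and $0<I\le n/d$, there are a c.i.d. sequence with $I_n=I$ and a class of sets of VC dimension $d$ such that $E\|B_n\|\ge\sqrt{dI}/7$.*

(b) *Let $\phi\ge0$ be nondecreasing on $[0,\infty)$, with $\phi(u)/u\to0$ as $u\to\infty$. There is a c.i.d. sequence in $[0,1)$ such that $\alpha\ll\lambda$ a.s. and $\sup_kE[\phi(\iota_k^+)]<\infty$, but $\|B_n\|$ is not bounded in probability for the class of half-lines.*

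PROOF. Consider Example 1.3, with $T_n=\sqrt nB_n$. Let $Y_{j,n}$ be the number of $X_1,\dots,X_n$ falling in $J_j$. It is binomial with parameters $n$ and $p_j$. The number of moves is $R_{j,n}=Y_{j,n}\wedge D_j$, and

$$(15)\qquad \ell_n=3^{R_{j,n}}\quad\text{on }J_{j,n}.$$

Define $G_{j,n}=\int T_n([s_j,t])\,u_{j,n}(dt)$. Since $(u_{j,k})_k$ is a martingale,

$$E[G_{j,n}]=\sum_{k=1}^nE\Big[\int\mathbf 1\{s_j\le X_k\le t\}\,u_{j,k}(dt)-\int a_{k-1}([s_j,t])\,u_{j,k-1}(dt)\Big].$$

The second integral equals $p_j/2$. If $R_{j,k-1}=D_j$, the first integral also has conditional mean $p_j/2$ given $\mathcal G_{k-1}$. If $R_{j,k-1}<D_j$, its conditional mean is $2p_j/3$, because in two cases out of three the new interval lies to the right of $X_k$. Therefore

$$(16)\qquad E[G_{j,n}]=\frac{p_j}6\sum_{k=1}^nP(R_{j,k-1}<D_j)=\frac16E[R_{j,n}].$$

(a) Take $d$ intervals, with $p_j=p/d$ and $D_j=\infty$, where $p^2=dI/(n\log3)$. The sets $\bigcup_j[s_j,t_j]$, $t_j\in J_j$, form a class of VC dimension $d$. By (15), $I_n=np^2\log3/d=I$. By (16), $E\|T_n\|\ge\sum_jE[G_{j,n}]=np/6$. Hence $E\|B_n\|\ge\sqrt{dI}/(6\sqrt{\log3})$.

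(b) Choose a multiple $D_j$ of $j$ so large that $p_j=j/D_j$ satisfies $p_j\le2^{-j}$ and $p_j\phi(D_j\log3)\le2^{-j}$. Each interval eventually stops, so $\alpha\ll\lambda$. By (15), $E[\phi(\iota_k^+)]\le\phi(0)+1$ for all $k$.

Let $n=D_j^2/j$. Then $Y_{j,n}$ has mean $D_j$ and variance at most $D_j$, so $E[R_{j,n}]\ge D_j/2$. Thus $E[G_{j,n}]\ge D_j/12$. Also $|G_{j,n}|\le Y_{j,n}\vee D_j$, so $E[G_{j,n}^2]\le3D_j^2$. By the Paley–Zygmund inequality, $P(|G_{j,n}|\ge D_j/24)\ge1/1728$. Since $|G_{j,n}|\le2\sqrt n\|B_n\|$ a.s.,

$$P\big(\|B_n\|\ge\sqrt j/48\big)\ge1/1728.\qquad\square$$

REMARK 3.5. The same example shows that (4) is attained for every order of $E[L_n]$ between $\sqrt n$ and $n$. Take one interval $J_1=[0,p)$, with $D_1=\infty$ and $p\ge n^{-1/2}$. The number $Z_k$ of indices $i<k$ with $J_{1,i}=J_{1,k-1}$ is a geometric variable of parameter $p$, truncated at $k$. So $E[Z_k^{-1/2}]\le k^{-1/2}+3\sqrt p$. Since $\kappa_k\le1/k+p/Z_k$, one obtains $E[L_n]\le4\sqrt n+3np\le7np$. On the other hand, (16) gives $\sqrt n\,E\|B_n\|\ge np/6$ for half-lines.

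**4. Stationary sequences.** We begin with results for an arbitrary adapted sequence whose predictive measures have densities $\ell_n$ with respect to some probability $\lambda$.

Say that $\mathcal D$ is of *VC type with index* $d\ge1$ if, for every probability $Q$ and $0<\eta\le1$, it is covered by at most $(e/\eta)^d$ open $L^2(Q)$-balls of radius $\eta$ with centers in $\mathcal D$. A class of sets of VC dimension $v\ge1$ has index at most $cv$ [VW, Theorem 2.6.4]. Classes of VC type are universal Donsker, with $\rho^*\le c\sqrt d$. For $Z_i$ i.i.d. with law $\lambda$, they also satisfy

$$(17)\qquad E\Big\|\sum_{i\le r}\epsilon_i\delta_{Z_i}\Big\|_\eta\le c\Big(\eta\sqrt{rd\log(e/\eta)}+d\log(e/\eta)\Big),\qquad0<\eta\le1;$$

see Giné and Guillou (2001), Proposition 2.1.

LEMMA 4.1. *Let $R\ge1$, and let $\Theta_k\subset S$ be $\mathcal G_{k-1}\otimes\mathcal B$-measurable random sets on which $\ell_{k-1}\le R$. Put $T=\sum_{k\le n}\mathbf 1_{\Theta_k}(\delta_{X_k}-a_{k-1})$. Then*

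$$(18)\qquad E\|T\|\le c_0E\|N_{nR\lambda}\|,\qquad E\|T\|_\eta\le c_0E\|N_{nR\lambda}\|_\eta.$$

*If $\mathcal D$ is of VC type with index $d$ and $n^{-1}\sum_{k\le n}P(X_k\in\Theta_k)\le p$, where $0<p\le1$, then*

$$(19)\qquad E\|T\|\le c\sqrt{dnp\log(eR/p)}.$$

PROOF. Let $T^{(k)}$ be the sum of the first $k$ terms of $T$. By (9) and monotonicity of $U$, the sequence $U(T^{(k)},(n-k)R\lambda)$ is a supermartingale. This proves the first inequality in (18), and the second is the same statement for the class $\mathcal D_\eta$.

Let $h=d\log(eR/p)$. If $h>np$, then (19) follows from $E\|T\|\le2np$. So assume $h\le np$, and put $\eta^2=p/R$. There is $\mathcal D'\subset\mathcal D$, with at most $e^h$ elements, such that

$$\|T\|\le\max_{f\in\mathcal D'}|T(f)|+\|T\|_\eta.$$

By (18), (8) and (17), $E\|T\|_\eta\le c(\sqrt{nph}+h)\le c\sqrt{nph}$.

Next, $e^y\le1+y+y^2$ for $|y|\le1$. So, for $0<s\le1/2$ and each $f$, the processes

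$$\exp\Big(\pm sT^{(k)}(f)-s^2\sum_{i\le k}a_{i-1}(\Theta_i)\Big)$$

are supermartingales. Summing over $f\in\mathcal D'$ and both signs, and using Jensen's inequality,

$$E\max_{f\in\mathcal D'}|T(f)|\le\frac{h+\log2}{s}+snp.$$

The choice $s=\frac12\sqrt{h/(np)}$ gives (19). $\square$

THEOREM 4.2. *The sequence $(B_n)_n$ is $\lambda$-equicontinuous in each of the following cases.*

(a) *$\mathcal D$ is universal Donsker and $\sup_kE\|\ell_k\|_{L^2(\lambda)}<\infty$.*

(b) *$\mathcal D$ is of VC type with index $d$, and $n^{-1}\sum_{k\le n}P(\iota_k>u)\le q(u)$ for all $n$ and $u\ge1$, where $q\le1$ is nonincreasing and*

$$\Lambda=\int_1^\infty\sqrt{q(u)/u}\;du<\infty.$$

*In case* (b), *one also has $E\|B_n\|\le c\sqrt d\,(1+\Lambda)$ for all $n$.*

PROOF. In case (a), $\kappa_k(tn)\le\|\ell_{k-1}\|^2_{L^2(\lambda)}/(tn)$. So (12) holds and Theorem 2.6 applies.

In case (b), for $j\ge1$, let $T^j$ be the sum of Lemma 4.1 with $\Theta_k=\{2^j<\log\ell_{k-1}\le2^{j+1}\}$. Apply (19) with $R=\exp(2^{j+1})$ and $p=q(2^j)\vee R^{-1}$. This gives

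$$E\|T^j\|\le c\sqrt{dn}\,e_j,\qquad e_j=2^{j/2}\big(\sqrt{q(2^j)}+\exp(-2^j)\big).$$

Since $q$ is nonincreasing, $\sum_{j\ge1}e_j\le c(1+\Lambda)$. Fix $i\ge1$, put $R_i=\exp(2^i)$, and apply (18) to the remaining sets $\{\ell_{k-1}\le R_i\}$. Then

$$E\|B_n\|\le\frac{c_0}{\sqrt n}E\|N_{nR_i\lambda}\|+c\sqrt d\sum_{j\ge i}e_j,\qquad E\|B_n\|_\eta\le\frac{c_0}{\sqrt n}E\|N_{nR_i\lambda}\|_\eta+c\sqrt d\sum_{j\ge i}e_j.$$

By (8), $E\|N_{nR_i\lambda}\|\le\rho^*\sqrt{2nR_i}$. So the first inequality, with $i=1$, gives the bound on $E\|B_n\|$. In the second, use (13) and then let $i\to\infty$. $\square$

Now let $\theta$ be an invertible, ergodic, measure preserving transformation of $\Omega$. Suppose $\mathcal G_n=\theta^{-n}\mathcal G_0$ and $X_n=X_1\circ\theta^{n-1}$. The next result follows from Theorem 4.2, the ergodic theorem and the martingale CLT.

COROLLARY 4.3. *Let $(X_n)_n$ be stationary and ergodic. Suppose either that $\mathcal D$ is of VC type and* (6) *holds, or that $\mathcal D$ is universal Donsker and $E\|\ell_0\|_{L^2(\lambda)}<\infty$. Then $B_n$ converges in distribution in $l^\infty(\mathcal D)$ to a tight centered Gaussian process with covariance $E[a_0(fg)-a_0(f)a_0(g)]$.*

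REMARK 4.4. The ordinary empirical process can be split as $\sqrt n(\mu_n-\lambda)=B_n+\sqrt n(b_n-\lambda)$, as in Wu (2008). By the Cauchy–Schwarz inequality, $\|b_n-\lambda\|_\eta\le\eta\,\|db_n/d\lambda-1\|_{L^2(\lambda)}$. So, in case (a) of Theorem 4.2, the ordinary empirical process is $\lambda$-equicontinuous whenever $\sqrt n\,E\|db_n/d\lambda-1\|_{L^2(\lambda)}$ is bounded. This single estimate in a Hilbert space serves all universal Donsker classes at once.

It remains to show that (6) is optimal.

THEOREM 4.5. *Let $q:(0,\infty)\to[0,1]$ be nonincreasing, with $\int_1^\infty\sqrt{q(u)/u}\,du=\infty$. There is a stationary ergodic sequence in $[0,1)$ with the following properties. With $\lambda$ Lebesgue measure, $P(\iota_1>u)\le q(u)$ for all $u>0$. For the class of half-lines, $\|B_n\|\to\infty$ in probability along a subsequence.*

PROOF. Let $q_j=q(2^j)$. The assumption is equivalent to $\sum_j2^{j/2}\sqrt{q_j}=\infty$, and is preserved if $q(u)$ is replaced by $q(u)\wedge u^{-1}$. So we may assume $q_j\to0$. Then $\sqrt{q_j}\le\sum_{i\ge j}\sqrt{q_i-q_{i+1}}$, which implies $\sum_j2^{j/2}\sqrt{q_j-q_{j+1}}=\infty$. For $j\ge0$ and $2^j\le r<2^{j+1}$, put $p_r=2^{-j-1}(q_{j+2}-q_{j+3})$. Since $r\log3<2^{j+2}$ for such $r$,

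$$(20)\qquad \sum_rp_r\le\frac12,\qquad \sum_r\sqrt{p_r}=\infty,\qquad \sum_{r:\,r\log3>u}p_r\le q(u)\quad\text{for all }u>0.$$

Split the positive integers into consecutive finite blocks $\mathcal R_i$ with $\sum_{r\in\mathcal R_i}\sqrt{p_r}\ge i$. Let $\pi_i=\sum_{r\in\mathcal R_i}p_r$, and take disjoint intervals $J_i=[s_i,s_i+\pi_i)\subset[0,1)$. Choose distinct primes $n_i$ so large that $\tau_r=\lfloor n_ip_r/\pi_i\rfloor$ satisfies

$$\tau_r\pi_i\ge\max(1,n_ip_r/2)\qquad\text{for all }r\in\mathcal R_i\text{ with }p_r>0.$$

Let $(Y_k)_{k\in\mathbb Z}$ be i.i.d. uniform on $[0,1)$. For each $i$, cut time into cycles of length $n_i$, with a uniform random phase. The phases are independent of each other and of $(Y_k)$. Each cycle starts with stages $r\in\mathcal R_i$, in increasing order, and stage $r$ lasts $\tau_r$ steps. Any steps left in the cycle are idle.

Stage $r$ has a working interval in $J_i$ of length $3^{1-r}\pi_i$. For the first stage of each cycle, it is the leftmost such interval. If $Y_k\in J_i$ during stage $r$, let $X_k$ be the image of $Y_k$ under the increasing affine map from $J_i$ onto the middle third of the working interval. Let $\xi_r$ be the number of $Y_k$ falling in $J_i$ during the stage, minus $\tau_r\pi_i$. The next working interval is the right third if $\xi_r>0$, and the left third otherwise. Whenever this rule does not define $X_k$, put $X_k=Y_k$.

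Let $\mathcal G_k$ be generated by the phases and by $(Y_l)_{l\le k}$. The underlying system is the product of a Bernoulli shift and a rotation of $\prod_i\mathbb Z/n_i\mathbb Z$. It is ergodic because the $n_i$ are distinct primes. The variable $\iota_1$ is either 0 or of the form $r\log3$, and for $r\in\mathcal R_i$,

$$P(\iota_1=r\log3)=\pi_i\tau_r/n_i\le p_r.$$

By (20), $P(\iota_1>u)\le q(u)$.

Fix $i$, let $n=2n_i$, and condition on the phases. The times $1,\dots,n$ contain a full cycle for $J_i$. Let $t$ be the midpoint of the interval selected at the end of its last stage. The middle third used in stage $r$ lies to the left of $t$ if $\xi_r>0$, and to the right of $t$ otherwise. So the stages of this cycle contribute exactly $\sum_{r\in\mathcal R_i}\xi_r^+$ to $\sqrt nB_n([s_i,t])$.

The $\xi_r$ are independent centered binomial variables. If $p_r>0$, their variances $v_r$ satisfy $v_r\ge\max(1/2,n_ip_r/4)$, and $E[\xi_r^4]\le3v_r^2+v_r\le5v_r^2$. By Hölder's inequality, $E[\xi_r^+]=\frac12E|\xi_r|\ge\sqrt{v_r}/5$. Hence $\sum_r\xi_r^+$ has mean at least $i\sqrt{n_i}/10$ and variance at most $n_i$.

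Now condition also on the $Y_k$ observed during these stages, which determine $t$. The other terms of $\sqrt nB_n([s_i,t])$ are then martingale differences bounded by 1, so their sum has second moment at most $n$. By Chebyshev's inequality, $B_{2n_i}([s_i,t])\to\infty$ in probability as $i\to\infty$. Since $B_n([s_i,t])\le2\|B_n\|$ a.s., the proof is complete. $\square$

Take $q(u)=1/(u\log^2u)$ for large $u$. Then $E[\iota_1^+]<\infty$, so the sequence of Theorem 4.5 has finite information and yet $B_n$ is not tight. Thus the martingale property of the predictive measures is essential in Theorem 3.1. For stationary sequences and general universal Donsker classes, we do not know whether the $L^2$ condition in Corollary 4.3 can be weakened to (6).
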